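\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=2.5em}

\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sU}{\mathscr U}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Separable polarized endomorphisms]
{Separable polarized endomorphisms without Calabi--Yau boundaries or Kodaira vanishing}
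\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
Projective varieties with a polarized endomorphism have long been expected to be very
special. Broustet and Gongyo conjectured that in characteristic $0$ a normal one is of
Calabi--Yau type, and they proved this for surfaces \cite[1.2]{BG17}. Yoshikawa recently
established the conjecture for $\bQ$-Gorenstein complex varieties \cite[1.2]{Yos26}. For
Galois endomorphisms of smooth complex varieties see also Jiang and Luo \cite[1.6]{JL26}.

In characteristic $p$ one has to exclude the Frobenius morphism, and the natural way to do
so is to require the endomorphism to be separable. Under this assumption Cascini, Meng and
Zhang proved part of the conjecture: if $X$ is normal and $\bQ$-Gorenstein, then $-K_X$ is
numerically equivalent to an effective $\bQ$-divisor \cite[1.1]{CMZ20}. What remains is
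whether this divisor can be chosen to be log canonical. Nakayama found a non-toric rational
surface with a separable polarized endomorphism \cite[4.5]{Nak10}, so some new behavior was
known to occur.

We will show that the divisor cannot be chosen log canonical, and that there is not even a
bound on its coefficients. The separable analogue of the Broustet--Gongyo conjecture
therefore fails in every positive characteristic and in every dimension at least $2$.

\begin{thm}\label{thm:main1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\geq2$ and
$c_0\geq1$ be integers. There is a smooth projective rational variety $X$ of dimension $n$
over $k$ such that
\begin{enumerate}
\item $X$ has a separable polarized endomorphism, which is a Galois cover,
\item some prime divisor has coefficient greater than $c_0$ in every effective
$\bR$-divisor numerically equivalent to $-K_X$, and hence
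\item $X$ is not of Calabi--Yau type.
\end{enumerate}
\end{thm}

A second expected property of these varieties is the vanishing of cohomology. Kawakami and
Totaro proved that a polarized endomorphism of degree prime to $p$ forces Bott vanishing,
and that a smooth Fano variety with such an endomorphism is globally $F$-regular
\cite[Theorems C and D]{KT23}. They also showed that Bott vanishing may fail if the
endomorphism is only separable \cite[5.1]{KT23}. Bott vanishing is a very restrictive
condition, which already fails on a quadric threefold. This leaves the possibility that
separability suffices for Kodaira vanishing, at least on Fano varieties. In dimension $2$
much more is true: Totaro proved that a del Pezzo surface with a separable polarized
endomorphism is toric \cite[\S6]{Tot23}. Our second result rules out this possibility.

\begin{thm}\label{thm:main2}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a smooth Fano
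variety $X$ over $k$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $\dim X=9p+8$,
\item $X$ has a separable polarized endomorphism, which is a Galois cover, and
\item $H^1(X,\sO_X(K_X+L))\neq0$ for an ample divisor $L$. In particular, $X$ is not
Frobenius split.
\end{enumerate}
\end{thm}

Both examples are compactifications of affine space to which the Artin--Schreier map
$(y_i)\mapsto(y_i^p-y_i)$ extends. Extending this map to blow-ups at infinity is the idea
behind the examples in \cite[4.5]{Nak10} and \cite[5.1]{KT23}. Here we arrange for the map
to agree with Frobenius to high order in the fiber directions of a scroll. This lets it
pass to long chains of blow-ups and to projectivizations of vector bundles. Violating
Kodaira vanishing by projectivizing a Frobenius pull-back is due to Lauritzen and Rao
\cite{LR97}. The bundle we use is modeled on the one in Totaro's Fano examples
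\cite{Tot19}, namely the Frobenius pull-back of the tautological rank $2$ bundle on a
Grassmannian.

The degrees of our endomorphisms are powers of $p$. In Theorem~\ref{thm:main2} the degree
has to be divisible by $p$, by \cite[Theorem C]{KT23}. The same holds in
Theorem~\ref{thm:main1} for $n=2$, by \cite[4.4]{Nak10}. We do not decide whether a smooth
variety of higher dimension with a polarized endomorphism of degree prime to $p$ is of
Calabi--Yau type. We have also not tried to minimize the dimension in
Theorem~\ref{thm:main2}.

\section{Polarized endomorphisms via Artin--Schreier covers}

\noindent
All constructions take place over $\bF_p$, and varieties are geometrically integral. The
absolute Frobenius morphism is denoted by $F$. For an ideal sheaf $\sI$ we write
$\sI^{[p]}$ for the ideal generated by the $p$-th powers of its local sections. The bundle
$\bP(\sG)$ parametrizes rank $1$ quotients of $\sG$. Line bundles are written additively,
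and pull-backs along structure morphisms are usually omitted from the notation.

\begin{defn}\label{def:basic}
Let $X$ be a normal projective variety. A surjective endomorphism $f$ of $X$ is
\emph{polarized} if $f^*A\sim qA$ for an ample divisor $A$ and an integer $q\geq2$. It is
\emph{separable} if the induced extension of function fields is separable. The variety $X$
is \emph{of Calabi--Yau type} if there is an effective $\bQ$-divisor $\Delta$ such that
$(X,\Delta)$ is log canonical and $K_X+\Delta\sim_\bQ0$. The only property of log canonical
pairs that we need is that the coefficients of $\Delta$ are at most $1$.

Now let $X$ be smooth and projective of dimension $n$ over $\bF_p$. We call $f:X\to X$ an
\emph{Artin--Schreier endomorphism} if
\begin{enumerate}
\item there is a dense open subset $X^\circ\simeq\bA^n$, with coordinates $y_1,\dots,y_n$,
which $f$ maps to itself by $f^*y_i=y_i^p-y_i$, and
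\item $f^*A\sim pA$ for an ample divisor $A$.
\end{enumerate}
A product of Artin--Schreier endomorphisms is again one.
\end{defn}

\begin{lem}\label{lem:galois}
Let $f$ be an Artin--Schreier endomorphism of $X$ and let $k$ be a field of characteristic
$p$. Then $f_k:X_k\to X_k$ is finite, separable and polarized, and it is the quotient by an
action of $(\bZ/p\bZ)^n$.
\end{lem}

\begin{proof}
As $f^*A$ is ample, $f_k$ contracts no curve. So it is finite, surjective and polarized.
On $X_k^\circ$ it is the \'etale Galois cover whose group consists of the translations by
$\bF_p^n$. The source of $f_k$ is the normalization of the target in the corresponding
field extension, so the action extends to $X_k$. The target is normal, so it is the
quotient.
\end{proof}

\noindent
The next two lemmas produce new Artin--Schreier endomorphisms from old ones.

\begin{lem}\label{lem:blowup}
Let $f$ be an Artin--Schreier endomorphism of $T$. Let $\sI\subseteq\sO_T$ be an ideal
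sheaf which is trivial on $T^\circ$ and satisfies $f^{-1}\sI\cdot\sO_T=\sI^{[p]}$. Let
$\beta:W\to T$ be the blow-up of $\sI$, write $\sI\cdot\sO_W=\sO_W(-E)$, and assume that
$W$ is smooth. Then $f$ lifts to an Artin--Schreier endomorphism $f_W$ of $W$, with
$W^\circ=T^\circ$ and $f_W^*E=pE$.
\end{lem}

\begin{proof}
The inverse image ideal of $\sI$ under $f\circ\beta$ is
\[
\sI^{[p]}\cdot\sO_W=(\sI\cdot\sO_W)^{[p]}=\sO_W(-pE),
\]
which is invertible. The universal property of the blow-up gives $f_W$ with
$\beta\circ f_W=f\circ\beta$ and $f_W^*E=pE$. If $A$ is ample on $T$ and $f^*A\sim pA$,
then $rA-E$ is ample for $r\gg0$, and $f_W^*(rA-E)\sim p(rA-E)$.
\end{proof}

\begin{lem}\label{lem:bundle}
Let $f$ be an Artin--Schreier endomorphism of $W$. Let $\sE$ be a locally free sheaf on $W$
with an identification $f^*\sE=F^*\sE$ and an $\sO_W$-linear map $\lambda:\sE\to F^*\sE$.
Assume that over $W^\circ$ there is a basis $\epsilon_1,\dots,\epsilon_r$ of $\sE$ with
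\[
f^*\epsilon_i=F^*\epsilon_i=\lambda(\epsilon_i)\qquad\text{for all }i.
\]
Then $f$ lifts to an Artin--Schreier endomorphism of $X=\bP(\sE^\vee\oplus\sO_W)$.
\end{lem}

\begin{proof}
Let $\pi:X\to W$ be the projection and $\xi$ the tautological class. The tautological
quotient amounts to a nowhere vanishing section $(\zeta,v)$ of
$\pi^*(\sE\oplus\sO_W)\otimes\sO_X(\xi)$. Consider the section
\[
\bigl(F^*\zeta-v^{p-1}\lambda(\zeta),\ v^p\bigr)\quad\text{of}\quad
\pi^*f^*(\sE\oplus\sO_W)\otimes\sO_X(p\xi).
\]
At a zero of $v$ its first component equals $F^*\zeta$, which is non-zero there. So this
section vanishes nowhere, and it defines a morphism $f_X:X\to X$ over $f$ with
$f_X^*\xi\sim p\xi$. Hence $f_X^*$ multiplies the ample class $\xi+aA$ by $p$, where $A$ is
as in Definition~\ref{def:basic} and $a\gg0$.

The set $X^\circ=\pi^{-1}W^\circ\cap\{v\neq0\}$ is isomorphic to $W^\circ\times\bA^r$, with
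fiber coordinates $y_i$ defined by $\zeta=v\sum y_i\epsilon_i$. On this set
\[
F^*\zeta-v^{p-1}\lambda(\zeta)=v^p\sum(y_i^p-y_i)\,f^*\epsilon_i,
\]
and therefore $f_X^*y_i=y_i^p-y_i$.
\end{proof}

\section{The construction on a scroll}\label{sec:scroll}

\noindent
Fix integers $b,m\geq1$ and a power $\nu\geq p$ of $p$. Let $B=\bP^b$, with coordinates
$w_0,\dots,w_b$ and hyperplane class $h$. Let
\[
P=\bP\bigl(\sO_B(\nu h)\oplus\sO_B^{\oplus m}\bigr)\longrightarrow B,
\]
and let $H$ be the tautological class. The tautological quotient is given by a section $e$
of $\sO_P(H-\nu h)$ and sections $x_1,\dots,x_m$ of $\sO_P(H)$, with no common zero. Put
$u=ew_0^\nu$ and
\[
\Sigma=\{ew_0^\nu,\dots,ew_b^\nu,\ x_1,\dots,x_m\}\subset H^0(P,\sO_P(H)).
\]
The elements of $\Sigma$ generate $\sO_P(H)$. Over $\{w_j\neq0\}\subset B$, the sections
$ew_j^\nu,x_1,\dots,x_m$ identify $P$ with the trivial $\bP^m$-bundle. The class $H+h$ is
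ample, and
\begin{equation}\label{eq:KP}
K_{P/B}\sim-(m+1)H+\nu h.
\end{equation}

Consider the substitutions
\begin{equation}\label{eq:f}
\begin{aligned}
f^*w_0&=w_0^p,&\qquad f^*w_j&=w_j^p-w_0^{p-1}w_j\quad(j\geq1),\\
f^*e&=e^p,& f^*x_i&=x_i^p-u^{p-1}x_i.
\end{aligned}
\end{equation}
The sections in the first row have no common zero. Neither do those in the second row,
because $u$ vanishes wherever $e$ does. Hence \eqref{eq:f} defines an endomorphism of $B$
and an endomorphism $f$ of $P$ over it, together with identifications
$f^*\sO_P(h)=\sO_P(ph)$ and $f^*\sO_P(H)=\sO_P(pH)$. Since $\nu$ is a power of $p$, we have
\begin{equation}\label{eq:fs}
f^*u=u^p\qquad\text{and}\qquad f^*s=s^p-u^{p-1}s\quad\text{for }s\in\Sigma\setminus\{u\}.
\end{equation}
The open set $P^\circ=\{u\neq0\}$ is an affine space with coordinates $w_j/w_0$ and
$x_i/u$, and $f$ is an Artin--Schreier endomorphism with respect to them.

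We also need the fiber product $P\times_BP$. Objects pulled back from its two factors will
be marked by one and two primes, respectively. The induced endomorphism, again denoted by
$f$, is an Artin--Schreier endomorphism with open set $\{u'u''\neq0\}\simeq\bA^{b+2m}$ and
ample class $H'+H''+h$.

Let $T$ be either $P$ or $P\times_BP$, and let $D=\{w_0=0\}\subset T$. By \eqref{eq:f} we
have $f^*D=pD$, and $f$ restricts to the absolute Frobenius of $D$. In particular, $f$
fixes every point $\eta$ of the scheme $D$ and induces an endomorphism $f^*$ of
$\sO_{T,\eta}$. Let $R_\eta\subset\sO_{T,\eta}$ be the $\bF_p$-subalgebra generated by the
ratios $s_1/s_2$, where $s_1,s_2\in\Sigma$ come from the same factor and $s_2(\eta)\neq0$.

\begin{prop}\label{prop:ideals}
Let $\sI\subseteq\sO_T$ be an ideal sheaf which is trivial outside $D$. Assume that at
every point $\eta$ of its zero locus
\[
\sI_\eta=(t^a,g_1,\dots,g_r),
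\]
where $t$ is a local equation of $D$, $1\leq a\leq\nu/2$, and $g_1,\dots,g_r\in R_\eta$.
Then $f^{-1}\sI\cdot\sO_T=\sI^{[p]}$.
\end{prop}

\begin{proof}
The zero locus of $\sI$ is its own preimage under $f$, so it is enough to compare the
stalks at its points $\eta$. The section $u$ is divisible by $t^\nu$. By \eqref{eq:fs},
\[
f^*g\equiv g^p\pmod{t^{\nu(p-1)}}
\]
for the generators $g$ of $R_\eta$, and hence for all $g\in R_\eta$. Moreover, $f^*t$ is a
unit times $t^p$, and $\nu(p-1)\geq2a(p-1)\geq ap$. Therefore
\[
(f^*t^a,f^*g_1,\dots,f^*g_r)=(t^{ap},g_1^p,\dots,g_r^p).\qedhere
\]
\end{proof}

\section{A rational surface not of Calabi--Yau type}

\noindent
Fix an integer $\mu\geq2$. In this section $b=m=1$ and $\nu\geq2\mu$. Thus $P$ is a
Hirzebruch surface and $D$ is a fiber of its ruling. The functions $t=w_0/w_1$ and
$z=x_1/(ew_1^\nu)$ are coordinates on $\{ew_1\neq0\}\simeq\bA^2$. Choose a separable cubic
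polynomial $g\in\bF_p[z]$, for instance an irreducible one. For $1\leq a\leq\mu$ let
$\sI_a\subset\sO_P$ be the ideal of the finite subscheme
\[
t^a=g(z)=0.
\]
Let $S\to P$ be the blow-up of the product $\sI_1\cdots\sI_\mu$. Let $k$ be an
algebraically closed field of characteristic $p$.

\begin{lem}\label{lem:surface}
The surface $S$ is smooth and has an Artin--Schreier endomorphism. The preimage of $D$ in
$S_k$ is a simple normal crossing curve whose components are smooth rational curves $C$ and
$E_{i,a}$, for $1\leq i\leq3$ and $1\leq a\leq\mu$. They form three chains
$C,E_{i,1},\dots,E_{i,\mu}$ which have only $C$ in common, and
\[
C^2=-3,\qquad E_{i,a}^2=-2\quad(a<\mu),\qquad E_{i,\mu}^2=-1.
\]
\end{lem}

\begin{proof}
The surface $S_k$ is obtained by blowing up the inverse images of $\sI_1,\dots,\sI_\mu$ in
this order. At each of the three points $t=g=0$, the functions $t,g$ are local coordinates,
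and the first step blows up these points.

Suppose that $a-1\geq1$ steps have been carried out. The inverse image of $\sI_a$ is then
invertible, except at the three points where the strict transform of $\{g=0\}$ meets the
latest exceptional curves. At these points $t$ and $g/t^{a-1}$ are local coordinates, and
the inverse image is $t^{a-1}\cdot(t,g/t^{a-1})$. So the $a$-th step blows up one point on
each of the latest exceptional curves, and these points lie on no other component of the
fiber. This proves smoothness and gives the stated configuration, with $C$ the strict
transform of $D$.

By Proposition~\ref{prop:ideals} we have $f^{-1}\sI_a\cdot\sO_P=\sI_a^{[p]}$ for each $a$.
The same equality follows for the product of these ideals, so Lemma~\ref{lem:blowup}
applies.
\end{proof}

\begin{thm}\label{thm:coefficient}
Let $\Delta$ be an effective $\bR$-divisor on $S_k$ with $\Delta\equiv-K_{S_k}$. Then the
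coefficient of $C$ in $\Delta$ is at least $\mu/3$.
\end{thm}

\begin{proof}
Write $\Delta=cC+\sum c_{i,a}E_{i,a}+\Delta_0$, where $\Delta_0$ is effective and contains
none of the displayed curves. Put $c_{i,0}=c$ and $\delta_{i,a}=c_{i,a-1}-c_{i,a}$. By
adjunction, $\Delta\cdot\Gamma=2+\Gamma^2$ for every smooth rational curve $\Gamma$. Taking
$\Gamma=C$ gives
\[
-1=\Delta\cdot C\geq-3c+\sum_ic_{i,1}=-\sum_i\delta_{i,1}.
\]
Hence $\delta_{i,1}\geq1/3$ for some $i$. For this $i$ and $1\leq a<\mu$ we have
\[
0=\Delta\cdot E_{i,a}\geq c_{i,a-1}-2c_{i,a}+c_{i,a+1}=\delta_{i,a}-\delta_{i,a+1}.
\]
So $\delta_{i,a}\geq1/3$ for all $a$, and
\[
c\geq c-c_{i,\mu}=\sum_{a=1}^\mu\delta_{i,a}\geq\frac\mu3.\qedhere
\]
\end{proof}

\begin{cor}
If $\mu>3c_0$, then $X=S_k\times(\bP^1_k)^{n-2}$ has the properties listed in
Theorem~\ref{thm:main1}.
\end{cor}

\begin{proof}
The map $y\mapsto y^p-y$ is an Artin--Schreier endomorphism of $\bP^1$, so (i) follows from
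Lemmas~\ref{lem:surface} and \ref{lem:galois}. Let $\Delta\equiv-K_X$ be effective. The
coefficient of $C\times(\bP^1_k)^{n-2}$ in $\Delta$ equals the coefficient of $C$ in the
restriction of $\Delta$ to $S_k\times\{y\}$ for general $y$. This restriction is effective
and numerically equivalent to $-K_{S_k}$. Hence Theorem~\ref{thm:coefficient} gives (ii),
and (iii) follows because $c_0\geq1$.
\end{proof}

\section{Failure of Kodaira vanishing in the Fano case}

\noindent
We return to the notation of Section~\ref{sec:scroll}, now with
\[
\nu=p,\qquad m=2p+2,\qquad b=5p+2,\qquad T=P\times_BP.
\]
Let $Z\subset T$ be the intersection of the diagonal with $D$. It is smooth of codimension
$m+1$. Let $\beta:W\to T$ be the blow-up of $Z$, and let $E$ be the exceptional divisor.

The line bundles $\sO_T(H')$ and $\sO_T(H'')$ are canonically identified along the
diagonal. Hence we may define
\[
\sU=\{(\sigma',\sigma'')\in\sH:\sigma'|_E=\sigma''|_E\},\qquad\text{where }
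\sH=\sO_W(H')\oplus\sO_W(H'').
\]
This is a locally free sheaf of rank $2$, with determinant $N:=H'+H''-E$. If $s\in\Sigma$,
then $(s',s'')$ is a global section of $\sU$, and
\begin{equation}\label{eq:Ulocal}
\sU=\sO_W\cdot(s',s'')+\sH(-E)\qquad\text{on }\{s's''\neq0\}.
\end{equation}
Finally, let
\[
\sE=F^*\sU,\qquad\pi:X=\bP(\sE^\vee\oplus\sO_W)\longrightarrow W,
\]
and let $\xi$ be the tautological class. Then $X$ is smooth and projective of dimension
$b+2m+2=9p+8$.

\begin{lem}\label{lem:endo}
The variety $X$ has an Artin--Schreier endomorphism.
\end{lem}

\begin{proof}
Let $\eta\in Z$ and choose $s\in\Sigma$ with $s'(\eta)\neq0$. Then also $s''(\eta)\neq0$.
The ideal of $Z$ at $\eta$ is generated by a local equation of $D$ and the functions
$s_1'/s'-s_1''/s''\in R_\eta$, for $s_1\in\Sigma$. By Proposition~\ref{prop:ideals} with
$a=1$ and Lemma~\ref{lem:blowup}, $f$ lifts to an Artin--Schreier endomorphism $f_W$ of $W$
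with $f_W^*E=pE$.

Both $f_W^*\sU$ and $F^*\sU$ are subsheaves of
$f_W^*\sH=F^*\sH=\sO_W(pH')\oplus\sO_W(pH'')$. We claim that they are equal. Outside $E$
both are the whole sheaf. Since $f$ fixes $\eta$, the map $f_W$ preserves the fiber
$\beta^{-1}(\eta)$. By \eqref{eq:Ulocal}, the two subsheaves are given near this fiber by
\[
\sO_W\cdot(f^*s',f^*s'')+(F^*\sH)(-pE)\qquad\text{and}\qquad
\sO_W\cdot(s'^p,s''^p)+(F^*\sH)(-pE).
\]
The sections $u'$ and $u''$ are divisible by $w_0^p$, so they vanish on $pE$. The claim
now follows from \eqref{eq:fs}.

The absolute Frobenius commutes with $f_W$, so $f_W^*\sE=F^*f_W^*\sU=F^*\sE$. This is a
subsheaf of $\sO_W(p^2H')\oplus\sO_W(p^2H'')$, and it contains every local section that
vanishes on $p^2E$. The sections $u'^{\,p(p-1)}$ and $u''^{\,p(p-1)}$ vanish on $p^2E$.
Hence multiplying the two components by them defines a map
\[
\lambda:\sE\subset\sO_W(pH')\oplus\sO_W(pH'')\longrightarrow F^*\sE.
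\]
Over $W^\circ=\{u'u''\neq0\}$ the sections $\epsilon_1=(u'^p,0)$ and $\epsilon_2=(0,u''^p)$
form a basis of $\sE$. By \eqref{eq:fs} they satisfy
$f_W^*\epsilon_i=F^*\epsilon_i=\lambda(\epsilon_i)$. So Lemma~\ref{lem:bundle} applies.
\end{proof}

\noindent
To find ample divisors on $X$ we use the classes
\[
M=N+h\qquad\text{and}\qquad\Lambda=\xi+pM.
\]
As $\sE$ has rank $2$ and determinant $pN$, we have $\sE^\vee\simeq\sE(-pN)$. Therefore
\begin{equation}\label{eq:push}
\pi_*\sO_X(\Lambda)\simeq F^*(\sU(h))\oplus\sO_W(pM).
\end{equation}

\begin{lem}\label{lem:ample}
The sheaf $\sU(h)$ is generated by the global sections $w_j(s',s'')$ and $w_0(s',0)$, for
$s\in\Sigma$ and $0\leq j\leq b$. Every linear combination of $\Lambda$, $M$, $H'$, $H''$
and $h$ with positive integer coefficients is ample on $X$.
\end{lem}

\begin{proof}
The ideal of the diagonal in $T$ is generated by the expressions $s_1's_2''-s_2's_1''$, for
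$s_1,s_2\in\Sigma$. It follows that the sections
\begin{equation}\label{eq:gens}
w_j(s_1's_2''-s_2's_1'')\qquad\text{and}\qquad w_0s_1's_2''
\end{equation}
generate $\sI_Z\otimes\sO_T(H'+H''+h)$. Hence they generate $\sO_W(M)$. Up to sign, the
product of any $w_l$ with any section in \eqref{eq:gens} is the wedge product of two of the
listed sections of $\sU(h)$. So these wedge products generate $\det\sU(h)=\sO_W(M+h)$, and
this proves the first statement.

By \eqref{eq:push}, $\Lambda$ is now globally generated, as are $M$, $H'$, $H''$ and $h$.
It remains to show that no curve in $X$ has degree $0$ with respect to all five classes.
Such a curve would map to a point of $T$, since $H'+H''+h$ is ample on $T$. It would then
map to a point of $W$, since $M$ is $\beta$-ample. This is impossible, because $\Lambda$ is
$\pi$-ample.
\end{proof}

\begin{cor}\label{cor:fano}
We have $-K_X\sim3\Lambda+2M+H'+H''+h$. In particular, $X$ is a Fano variety.
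\end{cor}

\begin{proof}
By \eqref{eq:KP} and the formula for the canonical class of a blow-up,
\begin{align*}
-K_W&\sim(m+1)(H'+H'')+(b+1-2p)h-mE\\
&=H'+H''+mN+(b+1-2p)h.
\end{align*}
Furthermore, $-K_X\sim3\xi+pN-K_W$. Substituting $\xi=\Lambda-pM$ and $N=M-h$ gives
\[
-K_X\sim3\Lambda+(m-2p)M+H'+H''+(b+1-3p-m)h.
\]
Here $m-2p=2$ and $b+1-3p-m=1$. This class is ample by Lemma~\ref{lem:ample}.
\end{proof}

\noindent
The non-vanishing will come from a subvariety lying over the point
$o=(0:1:0:\cdots:0)\in B$. The fiber of $T$ over $o$ is $\bP^m\times\bP^m$, and it meets
$Z$ in the diagonal. Let $Y\subset W$ be the strict transform of this fiber. The section
$w_1$ trivializes $\sO_Y(h)$.

\begin{lem}\label{lem:nosections}
$H^0\bigl(Y,(\Sym^p\sU)(-N)|_Y\bigr)=0$.
\end{lem}

\begin{proof}
Let $V=H^0(\bP^m,\sO(1))$, which is spanned by the restrictions of the elements of
$\Sigma$. Since $w_0$ vanishes on $Y$, Lemma~\ref{lem:ample} shows that $s\mapsto(s',s'')$
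gives a surjection $V\otimes\sO_Y\to\sU|_Y$. Let $G$ be the Grassmannian of lines in
$\bP^m$ and let $\sQ$ be the universal rank $2$ quotient of $V\otimes\sO_G$. We obtain a
morphism $\gamma:Y\to G$ with $\gamma^*\sQ\simeq\sU|_Y$.

This morphism sends a pair of distinct points to the line through them. So it is
surjective, and its generic fiber is birational to $\bP^1\times\bP^1$. As $G$ is normal,
$\gamma_*\sO_Y=\sO_G$. The group in question is therefore
\[
H^0\bigl(G,\Sym^p\sQ\otimes(\det\sQ)^{-1}\bigr)\simeq
H^0\bigl(\bP(\sQ),\sO_{\bP(\sQ)}(p)\otimes(\det\sQ)^{-1}\bigr).
\]
Here $\bP(\sQ)$ is the variety of pairs consisting of a point and a line through it, and
$\sO_{\bP(\sQ)}(1)$ is pulled back from $\bP^m$. The fibers of $\bP(\sQ)\to\bP^m$ are
projective spaces of dimension $m-1\geq1$. The line bundle on the right restricts to
$\sO(-1)$ on each of them, so it has no non-zero section.
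\end{proof}

\begin{thm}\label{thm:nonvanishing}
$H^1(X,\sO_X(\Lambda-M))\neq0$.
\end{thm}

\begin{proof}
The higher direct images of $\sO_X(\Lambda-M)$ under $\pi$ vanish. By \eqref{eq:push}, its
direct image has $(F^*\sU)((p-1)h-N)$ as a direct summand. It is enough to show that this
summand has non-zero $H^1$.

We use the standard exact sequence
\begin{equation}\label{eq:sym}
0\longrightarrow F^*\sU\longrightarrow\Sym^p\sU\longrightarrow(\Sym^{p-2}\sU)(N)
\longrightarrow0.
\end{equation}
To construct it, consider the formal derivative $\Sym^p\sU\to\Sym^{p-1}\sU\otimes\sU$. By
Euler's identity its image lies in the kernel of multiplication, which is
$\Sym^{p-2}\sU\otimes\det\sU$. In a local basis $\alpha_1,\alpha_2$ of $\sU$ the resulting
map kills $\alpha_1^p$ and $\alpha_2^p$. For $0<i<p$ it sends $\alpha_1^i\alpha_2^{p-i}$ to
$\pm i\,\alpha_1^{i-1}\alpha_2^{p-i-1}\otimes(\alpha_1\wedge\alpha_2)$. This proves
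exactness.

Twisting \eqref{eq:sym} by $(p-1)h-N$ gives an exact sequence
\begin{multline*}
H^0\bigl(W,(\Sym^p\sU)((p-1)h-N)\bigr)\longrightarrow
H^0\bigl(W,(\Sym^{p-2}\sU)((p-1)h)\bigr)\\
\longrightarrow H^1\bigl(W,(F^*\sU)((p-1)h-N)\bigr).
\end{multline*}
By Lemma~\ref{lem:nosections}, every section in the first group restricts to zero on $Y$.
The section $w_1^{p-1}\cdot(x_1',x_1'')^{p-2}$ in the second group does not restrict to
zero on $Y$. (For $p=2$ this section is $w_1$.) Hence it is not in the image of the first
map, and its image in the third group is non-zero.
\end{proof}

\begin{rem}
The proof of Bott vanishing in \cite{KT23} divides the trace map by the degree of $f$. This
shows that pull-back by $f$ is injective on cohomology, and one concludes by iterating $f$.
A separable $f$ still has a non-zero trace map, but here the trace of $1$ is
$p^{\dim X}=0$. The equality $f_W^*\sU=F^*\sU$ shows how little separability gives:
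although $f_W$ is \'etale on a dense open set, it pulls back $\sU$ exactly as Frobenius
does.
\end{rem}

\begin{cor}
The variety $X_k$ and the divisor $L=4\Lambda+M+H'+H''+h$ have the properties listed in
Theorem~\ref{thm:main2}.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:fano}, $X_k$ is a smooth Fano variety of dimension $9p+8$. The
endomorphism is provided by Lemmas~\ref{lem:endo} and \ref{lem:galois}. The divisor $L$ is
ample by Lemma~\ref{lem:ample}, and $K_X+L\sim\Lambda-M$ by Corollary~\ref{cor:fano}. So
Theorem~\ref{thm:nonvanishing} and flat base change give the non-vanishing. Smooth
projective Frobenius split varieties satisfy Kodaira vanishing \cite{MR85}, so $X_k$ is not
Frobenius split.
\end{proof}

\begin{thebibliography}{CMZ20}

\bibitem[BG17]{BG17}
{\sc A.~Broustet and Y.~Gongyo}: \emph{Remarks on log Calabi--Yau structure of varieties
admitting polarized endomorphisms}, Taiwanese J. Math. \textbf{21} (2017), 569--582.

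\bibitem[CMZ20]{CMZ20}
{\sc P.~Cascini, S.~Meng, and D.-Q. Zhang}: \emph{Polarized endomorphisms of normal
projective threefolds in arbitrary characteristic}, Math. Ann. \textbf{378} (2020),
637--665.

\bibitem[JL26]{JL26}
{\sc Z.~Jiang and Y.~Luo}: \emph{Varieties admitting polarized Galois endomorphisms}, 2026.
arXiv:2610.05248

\bibitem[KT23]{KT23}
{\sc T.~Kawakami and B.~Totaro}: \emph{Endomorphisms of varieties and Bott vanishing}, 2023.
arXiv:2302.11921

\bibitem[LR97]{LR97}
{\sc N.~Lauritzen and A.~P. Rao}: \emph{Elementary counterexamples to Kodaira vanishing in
prime characteristic}, Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997), 21--25.

\bibitem[MR85]{MR85}
{\sc V.~B. Mehta and A.~Ramanathan}: \emph{Frobenius splitting and cohomology vanishing for
Schubert varieties}, Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[Nak10]{Nak10}
{\sc N.~Nakayama}: \emph{Separable endomorphisms of surfaces in positive characteristic},
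Algebraic geometry in East Asia, Seoul 2008, Adv. Stud. Pure Math., vol.~60, Math. Soc.
Japan, Tokyo, 2010, pp.~301--330.

\bibitem[Tot19]{Tot19}
{\sc B.~Totaro}: \emph{The failure of Kodaira vanishing for Fano varieties, and terminal
singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019),
751--771.

\bibitem[Tot23]{Tot23}
{\sc B.~Totaro}: \emph{Endomorphisms of Fano 3-folds and log Bott vanishing}, 2023.
arXiv:2305.18660

\bibitem[Yos26]{Yos26}
{\sc S.~Yoshikawa}: \emph{Construction of log Calabi--Yau boundaries from int-amplified
endomorphisms}, 2026. arXiv:2610.09437

\end{thebibliography}

\end{document}
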